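\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Local derivations on Lie algebras]{Local derivations on Kac--Moody, simple and nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion, valid in any dimension over an algebraically closed field of characteristic zero, for all local derivations on a Lie algebra to be derivations. Using it, we prove that this holds for all Kac--Moody algebras, all simple $\mathbb Z$-graded Lie algebras of finite growth, all simple locally finite Lie algebras and all root-graded Lie algebras. We also show that it fails for every non-abelian nilpotent Lie algebra, which proves a conjecture of Khudoyberdiyev and Jumaniyozov.
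\end{abstract}

\maketitle

\section{Introduction}

Local derivations go back to the 1990 papers of Kadison \cite{Kad} and of Larson and Sourour \cite{LS}. A linear map $\Delta$ on an algebra is a \emph{local derivation} if each value $\Delta(x)$ is also the value at $x$ of some derivation. The basic question is for which algebras this pointwise condition forces the Leibniz rule. In the associative case there are general answers. Kadison treated continuous maps on von Neumann algebras, Johnson \cite{John} treated all C$^*$-algebras, and Bre\v{s}ar \cite{Bre} obtained algebraic theorems for rings with idempotents.

For Lie algebras, Ayupov and Kudaybergenov \cite{AK} discovered a contrast between two classes. On a finite-dimensional semisimple Lie algebra all local derivations are derivations, whereas each filiform Lie algebra of dimension at least three carries one that is not.

The first of these theorems has since been extended one family at a time. Chen, Zhao and Zhao \cite{CZZ} proved it for Witt algebras, and Ayupov, Kudaybergenov and Yusupov \cite{AKY} for the classical locally simple Lie algebras. Further cases are solvable Lie algebras of maximal rank \cite{KOK}, Euclidean Lie algebras \cite{Ding} and the mirror Heisenberg--Virasoro algebra \cite{LX}. These proofs rest on explicit root vectors and structure constants. Such information is not available for Kac--Moody algebras of indefinite type or for general simple locally finite Lie algebras. We are not aware of an earlier result even for affine Kac--Moody algebras.

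As for the second theorem, Khudoyberdiyev and Jumaniyozov \cite{KJ} conjectured that it extends to all non-abelian nilpotent Lie algebras. They confirmed this for nilindex $3$ and $4$ and gave a sufficient condition in general.

In this paper we extend both theorems, with no restriction on the dimension. Our main result implies that all local derivations are derivations on every simple Lie algebra which is generated by $\ad$-locally finite elements and has a two-dimensional $\ad$-diagonalizable abelian subalgebra. The idea is to regard the local derivations as a module over the Lie algebra. The failure of the Leibniz rule is then again measured by local derivations, and weights force these to vanish. No classification is needed for this, and the semisimple theorem of \cite{AK} is not used.

Section 2 fixes notation, and Section 3 contains the main theorem. In Section 4 we treat Kac--Moody algebras, root-graded Lie algebras, simple locally finite Lie algebras and simple graded Lie algebras of finite growth. Section 5 extends Costantini's theorem on local automorphisms \cite{Cos} to bijective maps on infinite-dimensional simple Lie algebras. In Section 6 we prove the conjecture on nilpotent Lie algebras.

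\section{Preliminaries}

The ground field $\F$ is algebraically closed of characteristic zero. A Lie algebra $L$ may have any dimension. We write $Z(L)$ for its center, $\Der L$ for its derivation algebra and $U(L)$ for its enveloping algebra. Thus a linear map $\Delta:L\to L$ is a local derivation if $\Delta x\in(\Der L)x$ for all $x\in L$.

An element $x$ is called \emph{locally finite}, \emph{locally nilpotent} or \emph{diagonalizable} if the operator $\ad x$ is so. Following Kac \cite{Kac85}, we call $L$ \emph{integrable} if it is generated by locally finite elements. A \emph{toral subalgebra} is a nonzero finite-dimensional abelian subalgebra $\ft$ consisting of diagonalizable elements. It gives a decomposition
$$
L=\bigoplus_{\alpha\in\ft^*}L_\alpha,\qquad L_\alpha=\{x: [h,x]=\alpha(h)x\ \text{ for all } h\in\ft\}.
$$
A subalgebra $\fa\cong\fsl_2$ is said to \emph{act locally finitely} if $L$ is a sum of finite-dimensional $\fa$-modules. In this case the element $h$ of a standard triple $e,h,f$ in $\fa$ is called a \emph{coroot}.

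The space $\End L$ of all linear maps is an $L$-module under $x\cdot\Delta=[\ad x,\Delta]$. For $\Delta\in\End L$ put
$$
\delta_\Delta(x,y)=\Delta[x,y]-[\Delta x,y]-[x,\Delta y].
$$
This map is skew-symmetric, and
\begin{equation}\label{defect}
\delta_\Delta(x,\cdot)=-x\cdot\Delta-\ad(\Delta x).
\end{equation}
We shall use three elementary facts.
\begin{itemize}
\item[(F1)] If a submodule $M\subseteq\End L$ contains $\ad L$ and $\Delta$, then it contains $\delta_\Delta(x,\cdot)$ for all $x$.
\item[(F2)] The elements $x$ with $\delta_\Delta(x,\cdot)=0$, that is, with $[\Delta,\ad x]=\ad(\Delta x)$, form a subalgebra.
\item[(F3)] If $L=K\oplus P$ as vector spaces and $[K,P]\subseteq P$, then $P+[P,P]$ is the ideal generated by $P$.
\end{itemize}
The first follows from \eqref{defect}, and the other two from the Jacobi identity.

If $L=\bigoplus_{\alpha\in\Gamma} L_\alpha$ is graded by an abelian group, the \emph{homogeneous component} $\Delta_\nu$ of $\Delta$ sends $x\in L_\alpha$ to the $L_{\alpha+\nu}$-component of $\Delta x$. For each $x$ the sum $\Delta x=\sum_\nu\Delta_\nu x$ is finite. So $\Delta$ is a derivation if and only if every $\Delta_\nu$ is.

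\begin{lemma}\label{values}
Let $D\in\Der L$.
\begin{itemize}
\item[(a)] If $h$ is diagonalizable, then $Dh\in[h,L]+Z(L)$.
\item[(b)] If $\fa\cong\fsl_2$ acts locally finitely, then $D$ agrees on $\fa$ with an inner derivation of $L$.
\item[(c)] If $\ft$ is toral, and either $Z(L)=0$ or $\ft$ is spanned by coroots, then $Dh\in[h,L]$ for all $h\in\ft$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $z$ be the component of $Dh$ in $\ker\ad h$. If $[h,y]=\lambda y$, then $[Dh,y]=(\lambda-\ad h)Dy$ has no component in the $\lambda$-eigenspace of $\ad h$. That component is $[z,y]$, so $z$ is central.

(b) Apply Whitehead's lemma to a finite-dimensional submodule containing $D(\fa)$.

(c) Since $z\in Z(L)\subseteq L_0$, it is the $L_0$-component of $Dh$. Hence it depends linearly on $h\in\ft$, and it vanishes on coroots by (b).
\end{proof}

For local derivations in finite dimension over $\mathbb C$, part (b) of the next lemma appears in \cite{HC}.

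\begin{lemma}\label{module}
Let $X\subseteq L$ be stable under automorphisms. Let $E_x$, $x\in X$, be subspaces with $\varphi(E_x)=E_{\varphi x}$ for every automorphism $\varphi$. Put
$M=\{\Delta\in\End L:\Delta x\in E_x \text{ for all } x\in X\}$.
\begin{itemize}
\item[(a)] For any grading of $L$ by a torsion-free abelian group $\Gamma$, the space $M$ contains the homogeneous components of its elements.
\item[(b)] If $y$ is locally finite, then $y\cdot M\subseteq M$. Hence $M$ is a submodule of $\End L$ when $L$ is integrable.
\end{itemize}
In particular, this applies to the space of local derivations.
\end{lemma}

\begin{proof}
The space $M$ is stable under conjugation by automorphisms. Let $\Delta\in M$ and $x\in X$.

(a) A character $\chi:\Gamma\to\F^*$ defines an automorphism acting on $L_\alpha$ as $\chi(\alpha)$. Conjugation by it gives $\sum_\nu\chi(\nu)\Delta_\nu x\in E_x$. As $\F^*$ is divisible, characters separate the elements of $\Gamma$. The functions $\chi\mapsto\chi(\nu)$ are therefore linearly independent, and $\Delta_\nu x\in E_x$.

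(b) The generalized eigenspaces of $\ad y$ grade $L$ by the additive group of $\F$. Thus $\ad y=S+N$, where $S$ is the derivation acting as $\lambda$ in degree $\lambda$, and $N$ is a locally nilpotent derivation. By (a), $[S,\Delta]x=\sum_\nu\nu\Delta_\nu x\in E_x$. Further, $e^{sN}\Delta e^{-sN}x$ is a polynomial in $s\in\F$ with values in $E_x$. So its linear coefficient $[N,\Delta]x$ lies in $E_x$. Finally, the elements $y$ with $y\cdot M\subseteq M$ form a subalgebra.
\end{proof}

\section{Local derivations on integrable Lie algebras}

We now state our main theorem.

\begin{theorem}\label{main}
Let $L$ be an integrable Lie algebra satisfying one of the following conditions.
\begin{itemize}
\item[(A)] There is a toral subalgebra $\ft$ such that
\begin{equation}\label{lines}
\text{for each line $\ell\subseteq\ft^*$, the spaces $L_\alpha$, $\alpha\notin\ell$, generate $L$ as an ideal,}
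\end{equation}
and either $Z(L)=0$ or $\ft$ is spanned by coroots.
\item[(B)] As an ideal, $L$ is generated by a subalgebra $\fa\cong\fsl_2$ acting locally finitely, and $L$ has no simple $\fa$-submodule of even dimension greater than two.
\end{itemize}
Then every local derivation on $L$ is a derivation. In particular, this is true for every simple integrable Lie algebra with a two-dimensional toral subalgebra.
\end{theorem}

Here a line is a one-dimensional subspace. The proof rests on two propositions about submodules of $\End L$. Neither of them assumes that $L$ is integrable.

\subsection{Toral subalgebras of rank at least two}

\begin{proposition}\label{ranktwo}
Let $\ft$ be a toral subalgebra satisfying \eqref{lines}. Let $M\subseteq\End L$ be a submodule such that $\Delta h\in[h,L]$ for all $\Delta\in M$ and $h\in\ft$. Then $M\subseteq\Der L$.
\end{proposition}

We may take for $M$ the largest such submodule, namely
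$$
M=\{\Delta: (u\cdot\Delta)h\in[h,L]\ \text{ for all } u\in U(L),\ h\in\ft\}.
$$
It contains $\ad L$. It also contains the homogeneous components of each $\Delta\in M$ for the grading by $\ft^*$. Indeed, viewing $p\in U(\ft)$ as a polynomial on $\ft^*$, we have $(p\cdot\Delta)x=\sum_\mu p(\mu)\Delta_\mu x$. So on any given finite-dimensional subspace $\Delta_\nu$ coincides with some $p\cdot\Delta$. On the other hand, for fixed $u$ and $h$ the vector $(u\cdot\Delta)h$ depends only on the restriction of $\Delta$ to a finite-dimensional subspace.

Call $\Delta\in M$ \emph{reduced of weight $\nu$} if $\Delta=\Delta_\nu$ and $\Delta(\ft)=0$. Note that
\begin{equation}\label{image}
[h,L]\cap L_\mu=0\quad\text{whenever } \mu(h)=0.
\end{equation}
Hence every element of $M$ of weight $0$ is reduced. If $\Delta\in M$ has weight $\nu\ne0$, then it vanishes on $\ker\nu$. Thus $\Delta h=\nu(h)b$ for some $b\in L_\nu$, and $\Delta+\ad b$ is reduced. This normalization is the one used in the first step of \cite{AK}. It remains to study reduced maps.

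\begin{lemma}\label{reduced}
Let $\Delta$ be reduced of weight $\nu$, and let $x\in L_\alpha$.
\begin{itemize}
\item[(a)] If $\alpha\notin\F(\alpha+\nu)$, then $\Delta x=0$.
\item[(b)] If $\nu=0$ or $\Delta x=0$, then $\delta_\Delta(x,\cdot)$ is reduced of weight $\alpha+\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $h\in\ft$ with $(\alpha+\nu)(h)=0\neq\alpha(h)$. Since $x\cdot\Delta\in M$,
$$
\alpha(h)\Delta x=(x\cdot\Delta)h\in[h,L]\cap L_{\alpha+\nu}=0.
$$

(b) The map lies in $M$ by (F1) and has weight $\alpha+\nu$. For $h\in\ft$,
$$
\delta_\Delta(x,h)=-\alpha(h)\Delta x+(\alpha+\nu)(h)\Delta x=\nu(h)\Delta x=0.\qedhere
$$
\end{proof}

\begin{lemma}\label{nonzero}
A reduced map $\Delta$ of weight $\nu\neq0$ is zero.
\end{lemma}

\begin{proof}
Put $\ell=\F\nu$ and $P=\bigoplus_{\alpha\notin\ell}L_\alpha$. By Lemma \ref{reduced}(a), $\Delta(P)=0$. By \eqref{lines} and (F3), $L=P+[P,P]$. So it is enough to show that $\Delta[x,y]=0$ for $x\in L_\alpha$, $y\in L_\beta$ and $\alpha,\beta\notin\ell$.

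If $\alpha+\beta\notin\ell$, then $[x,y]\in P$ and we are done. Suppose that $\alpha+\beta\in\ell$. The map $\delta_\Delta(x,\cdot)$ is reduced of weight $\alpha+\nu$, and $\beta$ is not a multiple of $\beta+\alpha+\nu\in\ell$. Lemma \ref{reduced}(a), applied to this map, gives $\delta_\Delta(x,y)=0$. As $\Delta x=\Delta y=0$, this means that $\Delta[x,y]=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ranktwo}]
By Lemma \ref{nonzero}, the elements of $M$ of nonzero weight are inner derivations. Let $\Delta\in M$ have weight $0$, and let $x\in L_\alpha$ with $\alpha\ne0$. Then $\delta_\Delta(x,\cdot)$ is reduced of weight $\alpha$, hence zero. Such elements $x$ generate $L$ as an algebra, by \eqref{lines} and (F3). So $\Delta$ is a derivation by (F2).
\end{proof}

\subsection{Subalgebras isomorphic to $\fsl_2$}

\begin{proposition}\label{rankone}
Let $\fa\subseteq L$ be as in {\rm (B)}. Let $M\subseteq\End L$ be a submodule containing $\ad L$ such that $\Delta y\in[y,L]$ for all $\Delta\in M$ and $y\in\fa$. Then $M\subseteq\Der L$.
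\end{proposition}

Let $e,h,f$ be a standard triple in $\fa$. Let $V_n$ be the simple $\fa$-module of binary forms of degree $n$ in variables $\xi,\eta$. We identify $\fa$ with $V_2$, so that $h$ is a multiple of $\xi\eta$. The next lemma is the dual form of a result in \cite{BGLLZ}.

\begin{lemma}\label{sltwo}
Let $n$ be even or $n=1$. If $\psi:\fa\to V_n$ is linear and $\psi(y)\in yV_n$ for all $y$, then there is $v\in V_n$ with $\psi(y)=yv$ for all $y$.
\end{lemma}

\begin{proof}
Such maps form an $SL_2$-submodule of $\Hom(\fa,V_n)\cong V_{n+2}\oplus V_n\oplus V_{n-2}$. The last summand is absent for $n\le1$, and the middle one for $n=0$. The middle summand consists of the maps $y\mapsto yv$, so we have to exclude the other two.

A lowest weight vector of $V_{n+2}$ sends $e$ to a lowest weight vector of $V_n$, which is not in $eV_n$. The summand $V_{n-2}$ consists of the operators of multiplication by forms of degree $n-2$. For even $n\geq2$, multiplication by $(\xi\eta)^{n/2-1}$ sends $h$ to a nonzero vector of weight zero, which is not in $hV_n$.
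\end{proof}

\begin{lemma}\label{casimir}
Let $P$ be a sum of nontrivial finite-dimensional simple $\fa$-modules. If $c:\fa\to P$ is linear and $y\,c(y')=y'c(y)$ for all $y,y'\in\fa$, then $c=0$.
\end{lemma}

\begin{proof}
Put $z=e\,c(f)=f\,c(e)$. Then
$$
ef\,c(h)=eh\,c(f)=(h-2)z,\qquad fe\,c(h)=fh\,c(e)=(h+2)z.
$$
Subtracting gives $h\,c(h)=-4z$. Hence $(h^2+2ef+2fe)c(h)=-4hz+4hz=0$. The Casimir element is injective on $P$, so $c(h)=0$ and $z=0$. Now $c(e)$ is killed by $h$ and $f$, and $c(f)$ is killed by $h$ and $e$. Both vectors are therefore invariant, and hence zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rankone}]
Put $P=[\fa,L]$, the sum of the nontrivial simple submodules. Then $P=[\fa,P]$ and $L=L^{\fa}\oplus P$, where $L^\fa$ is the centralizer of $\fa$. By (F3), $L=P+[P,P]$. Applying Lemma \ref{sltwo} to the simple summands of $L$, we see that each element of $M$ agrees on $\fa$ with an inner derivation. It therefore suffices to consider
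$$
M^0=\{\Delta\in M:\Delta(\fa)=0\}.
$$

\emph{Step 1. If $\Delta\in M^0$, then $\Delta[y,x]=[y,\Delta x]$ for $y\in\fa$, $x\in P$.}
For any $x\in L$, the map $x\cdot\Delta\in M$ sends $y\in\fa$ to $\Delta[y,x]$. So there is a unique $w(x)\in P$, linear in $x$, with
$$
\Delta[y,x]=[y,w(x)]\qquad(y\in\fa).
$$
Fix $x$ and put $c(y)=[y,w(x)]-w([y,x])\in P$. Then
$$
[y,c(y')]-[y',c(y)]=\Delta\bigl([[y,y'],x]-[y,[y',x]]+[y',[y,x]]\bigr)=0.
$$
By Lemma \ref{casimir}, $w$ commutes with $\fa$. Thus $\Delta[y,x]=w([y,x])$, so $\Delta=w$ on $P$, and the claim follows.

\emph{Step 2. If $\Delta\in M^0$, then $\delta_\Delta(P,P)=0$.}
Write $\delta=\delta_\Delta$ and let $x,z\in P$. By Step 1 and (F1), $\delta(x,\cdot)\in M^0$. Step 1 for this map, together with skew-symmetry, gives
$$
\delta(x,[y,z])=[y,\delta(x,z)]=\delta([y,x],z)\qquad(y\in\fa).
$$
As in the theory of biderivations \cite{BZ}, we expand $\delta([y,x],[y',z])$ in two ways and get
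$$
[y,[y',\delta(x,z)]]=[y',[y,\delta(x,z)]].
$$
So $\delta(x,z)$ commutes with $[\fa,\fa]=\fa$. Then $\delta([y,x],z)=0$, and $P=[\fa,P]$ gives the claim.

\emph{Step 3.} By Step 2, an element of $M^0$ which vanishes on $P$ also vanishes on $[P,P]$, and so is zero. For $\Delta\in M^0$ and $x\in P$, the map $\delta_\Delta(x,\cdot)$ is such an element. Hence it is zero, and $\Delta$ is a derivation by (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{module}, the local derivations form a submodule of $\End L$. By Lemma \ref{values}, it satisfies the hypothesis of Proposition \ref{ranktwo} in case (A), and that of Proposition \ref{rankone} in case (B). If $L$ is simple and $\dim\ft\ge2$, then $Z(L)=0$, so the weights span $\ft^*$. They do not lie on one line, and \eqref{lines} follows from simplicity.
\end{proof}

\begin{remark}
Simplicity alone is not enough. Cohn \cite{Cohn} constructed nonzero Lie algebras with $[x,L]=L$ for all $x\ne0$. They are simple, and every linear map on them is a local derivation.

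The restriction on submodules in (B) cannot be dropped either. Let $L=\fa\ltimes V_n$ with $n\geq3$ odd, and let $0\ne p\in V_{n-2}$. Define $\Delta(y+v)$ to be the product of the forms $p$ and $y$. We have $yV_n=V_n$ for nonzero semisimple $y$, and $yV_n=\xi V_{n-1}$ for $y=\xi^2$. It follows that $\Delta(y+v)\in[y+v,V_n]$ for all $y,v$. However, $\Delta$ is not inner on $\fa$, so it is not a derivation.
\end{remark}

\section{Local derivations on Kac--Moody algebras and simple Lie algebras}

\begin{theorem}\label{classes}
Every local derivation is a derivation on each of the following Lie algebras:
\begin{itemize}
\item[(a)] the Kac--Moody algebra $\fg=\fg(A)$ of any generalized Cartan matrix $A$, its derived algebra $\fg'$, and the quotient $\fg'/\fc$ by the center;
\item[(b)] a Lie algebra graded by a finite irreducible reduced root system;
\item[(c)] a simple locally finite Lie algebra;
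\item[(d)] a simple $\mathbb Z$-graded Lie algebra of finite growth.
\end{itemize}
\end{theorem}

The matrix in (a) need not be symmetrizable. We recall the definitions in the course of the proof.

\subsection{Kac--Moody algebras}

We follow \cite[Chapters 1 and 3]{Kac}. Let $\fh$ be the Cartan subalgebra, $\alpha_i$ the simple roots, $e_i,f_i$ the Chevalley generators and $h_i=[e_i,f_i]$. Then $\alpha_j(h_i)=a_{ij}$, $\fg=\fh+\fg'$ and $\fc\subseteq\fh$. The elements $e_i,f_i$ are locally nilpotent and generate $\fg'$. So all three algebras are integrable, and the $h_i$ are coroots.

\begin{proof}[Proof of Theorem \ref{classes}(a)]
First let $L$ be $\fg'$ or $\fg'/\fc$. It is the direct sum of the algebras attached to the indecomposable blocks of $A$. These are perfect ideals, so they are preserved by derivations and hence by local derivations. We may thus assume that $A$ is indecomposable. An ideal containing $e_i$ contains $h_i$, and so contains $e_j,f_j$ whenever $a_{ij}\neq0$. Hence each $e_i$ generates $L$ as an ideal.

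If $A$ has rank at least two, let $\ft$ be the span of the $h_i$ in $L$. The restrictions of the $\alpha_j$ to $\ft$ do not lie on one line, so (A) holds.

If $A$ has rank one, then $a_{ij}a_{ji}=4$ and $a_{ij}a_{jk}=2a_{ik}$ for distinct indices. For reasons of sign there are at most two indices, and some row of $A$, say the $i$th, is even. Then $\ad h_i$ has only even eigenvalues, so (B) holds for the span of $e_i,h_i,f_i$.

Now let $\Delta$ be a local derivation on $\fg$. By Lemma \ref{module}(a), we may assume that it has weight $\nu\in\fh^*$. Its restriction to $\fg'$ is a local derivation on $\fg'$, and hence a derivation. If $\nu=0$, then $\Delta(\fh)\subseteq\fc$ by Lemma \ref{values}(a). So $\delta_\Delta(\fh,\fg)=0$, and $\Delta$ is a derivation.

Let $\nu\neq0$. By Lemma \ref{values}(a), $\Delta$ vanishes on $\ker\nu$. After adding an inner derivation of weight $\nu$, we may assume that $\Delta(\fh)=0$. We claim that $\Delta(\fg')=0$, which will finish the proof.

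\emph{Case 1: $\nu(h_i)\ne0$ for some $i$.} For $x\in\fg'$ we have $0=\delta_\Delta(h_i,x)=-\nu(h_i)\Delta x$.

\emph{Case 2: $\nu(h_i)=0$ for all $i$.} Let $x$ be $e_i$ or $f_i$, of weight $\alpha=\pm\alpha_i$. The distinct functionals $\alpha$ and $\alpha+\nu$ take the same nonzero value at $h_i$, so they are linearly independent. Choose $h\in\fh$ with $(\alpha+\nu)(h)=0\ne\alpha(h)$. As $x\cdot\Delta$ is a local derivation, Lemma \ref{values}(a) gives
$$
\alpha(h)\Delta x=(x\cdot\Delta)h\in([h,\fg]+\fc)\cap\fg_{\alpha+\nu}=0.
$$
So the derivation $\Delta|_{\fg'}$ vanishes on generators.
\end{proof}

\subsection{Root-graded and locally finite Lie algebras}

A Lie algebra $L$ is \emph{graded by the root system} $R$ \cite{BM} if it contains a finite-dimensional simple subalgebra $\mathfrak s$ with root system $R$ such that a Cartan subalgebra $\ft$ of $\mathfrak s$ is toral in $L$, its weights lie in $R\cup\{0\}$, and the spaces $L_\alpha$, $\alpha\in R$, generate $L$. Examples are $\fsl_n(B)$ for a unital associative algebra $B$, and $\mathfrak s\otimes B$ for commutative $B$, with their perfect central extensions.

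\begin{proof}[Proof of Theorem \ref{classes}(b)]
The elements of $L_\alpha$, $\alpha\in R$, are $\ad$-nilpotent. Hence $L$ is integrable and $\ft$ is spanned by coroots. An ideal containing a root vector of $\mathfrak s$ contains $\mathfrak s$, hence all $L_\alpha$ with $\alpha\in R$, and so equals $L$. Thus (A) holds if $R$ has rank at least two, and (B) holds with $\fa=\mathfrak s$ if $R$ has rank one.
\end{proof}

A Lie algebra is \emph{locally finite} if each finite subset lies in a finite-dimensional subalgebra. Such an algebra is integrable.

\begin{proof}[Proof of Theorem \ref{classes}(c)]
If $L$ has a finite-dimensional semisimple subalgebra of rank at least two, then a Cartan subalgebra of the latter is toral in $L$, and Theorem \ref{main} applies. Assume that there is no such subalgebra. We show that $L\cong\fsl_2$, which satisfies (B).

If all finite-dimensional subalgebras were solvable, then $L=[L,L]$ would be locally nilpotent. By simplicity, any $x\ne0$ lies in the ideal generated by $[x,L]$. This relation would already hold in a nilpotent subalgebra, which is impossible.

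So $L$ contains some $\fa\cong\fsl_2$, and every finite-dimensional subalgebra $K\supseteq\fa$ equals $\fa\ltimes\Rad K$. If $K\subseteq K'$ are two of these, then $K\cap\Rad K'$ is a solvable ideal of codimension three in $K$, and hence equals $\Rad K$. The union of these radicals is thus an ideal complementary to $\fa$. It is zero, so $L=\fa$.
\end{proof}

\subsection{Graded Lie algebras of finite growth}

In (d) we mean a non-abelian algebra $L=\bigoplus_{k\in\mathbb Z}L^k$ with no nonzero proper graded ideal, such that $\dim L^k$ is bounded by a polynomial in $|k|$. By Mathieu's theorem \cite{Mat}, it is one of the following:
\begin{itemize}
\item a finite-dimensional simple Lie algebra;
\item a loop algebra, possibly twisted;
\item one of the simple Cartan type algebras $W_n$, $S_n$, $H_{2n}$, $K_{2n+1}$ of polynomial vector fields;
\item the Witt algebra $\Der\F[t,t^{-1}]$.
\end{itemize}
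The next lemma takes the place of integrability for the Cartan type algebras.

\begin{lemma}\label{bounded}
Let $L=\bigoplus_{k\geq-d}L^k$ be a finitely generated simple Lie algebra, graded with finite-dimensional components. If $L^0$ contains a toral subalgebra $\ft$ of $L$ with $\dim\ft\geq2$, then every local derivation on $L$ is a derivation.
\end{lemma}

\begin{proof}
Put $F^k=\bigoplus_{j\ge k}L^j$. A homogeneous derivation of very negative degree kills the generators. So there is $r$ such that $D(F^k)\subseteq F^{k-r}$ for all $D\in\Der L$ and all $k$.

Let $N$ be the space of $\Delta\in\End L$ such that $\Delta(F^k)\subseteq F^{k-r'}$ for some $r'$ and all $k$, and
\begin{equation}\label{approx}
\Delta u\in(\Der L)u+F^k\qquad\text{for all } u\in L,\ k\in\mathbb Z.
\end{equation}
It contains all local derivations. We claim that $x\cdot N\subseteq N$ for $x\in F^1$.

Let $\widehat L$ and $\widehat F^k$ be the completions of $L$ and $F^k$ for this filtration. Each $\Delta\in N$ extends by continuity to $\widehat L$. Since the same $r$ serves for all derivations, \eqref{approx} remains true for $u\in\widehat L$, with $\widehat F^k$ in place of $F^k$. For $s\in\F$, the map $g_s=\exp(s\ad x)$ is an automorphism of $\widehat L$ preserving each $\widehat F^k$. For $T\in N$ and $u\in L$,
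$$
g_sTg_s^{-1}u=\sum_{j\geq0}\frac{s^j}{j!}(x^j\cdot T)u,
$$
and only finitely many terms lie outside $\widehat F^k$. If $T$ is a derivation of $L$, so is each $x^j\cdot T$. Applying \eqref{approx} at $g_s^{-1}u$, we therefore get
$$
g_s\Delta g_s^{-1}u\in(\Der L)u+\widehat F^k.
$$
Modulo $\widehat F^k$ the left side is a polynomial in $s$. Its linear coefficient gives \eqref{approx} for $x\cdot\Delta$, and the claim follows.

Now let $\Delta$ be a local derivation. The elements of $L^{\le0}=\bigoplus_{k\le0}L^k$ are locally finite. By Lemma \ref{module}(b), $U(L^{\leq0})\cdot\Delta$ consists of local derivations. Since $U(L)=U(F^1)U(L^{\le0})$, the submodule $U(L)\cdot\Delta$ lies in $N$.

For $T\in N$ and $h\in\ft$, Lemma \ref{values}(c) and \eqref{approx} give $Th\in[h,L]+F^k$ for all $k$. As $[h,L]$ is graded, $Th\in[h,L]$. Condition \eqref{lines} holds by simplicity, so Proposition \ref{ranktwo} applies to $U(L)\cdot\Delta$.
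\end{proof}

Three algebras need a separate argument. For the first two the result is due to \cite{CZZ} when $\F=\mathbb C$.

\begin{lemma}\label{small}
Every local derivation on $W_1$, on the Witt algebra or on $H_2$ is a derivation.
\end{lemma}

\begin{proof}
These algebras consist of all regular vector fields on $\F$, all regular vector fields on $\F\setminus\{0\}$, and the divergence-free polynomial vector fields on $\F^2$, respectively.

In each case every derivation is the bracket with a regular vector field. For the first two algebras it is well known that all derivations are inner (see \cite{CZZ}). In terms of Hamiltonians, $H_2=\bigoplus_{n\ge1}V_n$ with $V_2\cong\fsl_2$. By Lemma \ref{values}(b), modulo an inner derivation, a derivation acts on $V_n$ by a scalar $c_n$. From $[V_1,V_n]=V_{n-1}$, $n\geq2$, we get $c_n=(2-n)c_1$. This is the bracket with a multiple of the Euler field.

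Write $J_X$ for the Jacobian matrix, so that $[Y,X]=J_XY-J_YX$. At a point $p$, the matrix $J_X(p)$ ranges over $\mathfrak k=\mathfrak{gl}_1$ in the first two cases and over $\mathfrak k=\fsl_2$ in the third. Let $\Delta$ be a local derivation. If $X(p)=0$ and $J_X(p)=0$, then $(\Delta X)(p)=0$. Hence
$$
(\Delta X)(p)=B_pX(p)+\psi_p(J_X(p))
$$
for linear maps $B_p$ and $\psi_p$. These are regular in $p$, as one sees by taking constant fields and the fields $X_{A,p}(q)=A(q-p)$, $A\in\mathfrak k$.

The local condition at $X_{A,p}$ shows that $\psi_p(A)$ lies in the image of $A$. By Lemma \ref{sltwo} with $n=1$, or trivially when $\mathfrak k=\mathfrak{gl}_1$, we get $\psi_p(A)=AY(p)$ for a regular vector field $Y$. Thus
$$
\Delta X=[Y,X]+CX,
$$
where $C$ is a regular matrix function independent of $X$.

Take $X=X_{A,p}$ with $A$ invertible. Then $CX=[Y',X]$ for some regular field $Y'$. Evaluating at $p$ gives $Y'(p)=0$, and differentiating at $p$ gives
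$$
C(p)A=AJ_{Y'}(p)-J_{Y'}(p)A.
$$
So $\tr(C(p)A)=\tr(C(p)A^2)=0$. The invertible elements of $\mathfrak k$ and their squares span the full matrix algebra. Hence $C=0$, and $\Delta=[Y,\cdot\,]$ is a derivation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}(d)]
The finite-dimensional simple algebras and the loop algebras have the form $\fg'(A)/\fc$ with $A$ of finite or affine type \cite[Chapters 4, 7 and 8]{Kac}. They are covered by (a).

The algebras $W_n$, $S_n$, $H_{2n}$, $K_{2n+1}$ are finitely generated, and their standard gradings are bounded below with finite-dimensional components. The diagonal linear vector fields in them form toral subalgebras of degree zero, of dimensions $n$, $n-1$, $n$, $n+1$, respectively. So Lemma \ref{bounded} covers all of them except $W_1=K_1$ and $S_2=H_2$. These two and the Witt algebra are covered by Lemma \ref{small}.
\end{proof}

\section{Local automorphisms of simple Lie algebras}

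A linear map $T:L\to L$ is a \emph{local automorphism} if each $Tx$ is the image of $x$ under some automorphism. Costantini \cite{Cos} showed that on a finite-dimensional simple Lie algebra these are the automorphisms and the anti-automorphisms. Proposition \ref{ranktwo} yields the following result in infinite dimension.

\begin{theorem}\label{auto}
Let $\F$ be uncountable. Let $L$ be a simple Lie algebra of at most countable dimension which is generated by locally nilpotent elements and has a two-dimensional toral subalgebra. Then every bijective local automorphism $T$ of $L$ is a scalar multiple of an automorphism.

If $L=\fg'(A)/\fc$ with $A$ indecomposable of indefinite type, then every such $T$ is an automorphism or an anti-automorphism.
\end{theorem}

\begin{proof}
Let $M$ be the space of maps $\Delta$ with $\Delta x\in[x,L]$ for all diagonalizable $x$. By Lemma \ref{module} and Proposition \ref{ranktwo}, $M\subseteq\Der L$. We show that $TDT^{-1}\in M$ for every locally nilpotent derivation $D$.

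Let $x$ be diagonalizable, and let $\Lambda$ be the countable set of eigenvalues of $\ad x$. Put $x(s)=Te^{sD}T^{-1}x$. This is a polynomial in $s$ with $x(0)=x$ and $x'(0)=TDT^{-1}x$. Since $T^{-1}$ is also a local automorphism, each $\ad x(s)$ is diagonalizable with eigenvalues in $\Lambda$.

Let $[x,y]=\lambda y$. For each $s$ there is a monic polynomial $Q$, with distinct roots in $\Lambda\setminus\{\lambda\}$, such that
$$
Q(\ad x(s))\,(\ad x(s)-\lambda)\,y=0.
$$
There are only countably many such polynomials. One of them therefore works for infinitely many $s$, and hence for all $s$. Differentiating at $s=0$ gives $Q(\ad x)[x'(0),y]=0$. Let $z$ be the component of $x'(0)$ in $\ker\ad x$. Projecting to the $\lambda$-eigenspace, we get $Q(\lambda)[z,y]=0$. Thus $z$ is central, so $z=0$ and $x'(0)\in[x,L]$.

It follows that conjugation by $T$, and likewise by $T^{-1}$, preserves the Lie algebra $S$ generated by the locally nilpotent derivations. We have $\ad L\subseteq S$. The identity $[D,\ad x]=\ad(Dx)$ and simplicity show that $\ad L$ is the smallest nonzero ideal of $S$. Hence $T(\ad x)T^{-1}=\ad\varphi(x)$ for an automorphism $\varphi$ of $L$. Then $\varphi^{-1}T$ commutes with $\ad L$. By Schur's lemma, which holds in countable dimension over an uncountable algebraically closed field, it is a scalar $c$.

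For $A$ indecomposable of indefinite type, $\fg'(A)/\fc$ is simple \cite[Exercises 1.4 and 4.10]{Kac}. Also $A$ has rank at least two, since the matrices of rank one found in Section 4.1 are of finite or affine type. So the first part applies. The element $ch_1$ is conjugate to $h_1$. Multiplication by $c$ therefore maps the nonzero subgroup of $\mathbb Z$ generated by the eigenvalues of $\ad h_1$ onto itself, and $c=\pm1$.
\end{proof}

\section{Local derivations on nilpotent Lie algebras}

In this section we prove the conjecture of \cite{KJ}, together with its analogue for automorphisms. Put $L'=[L,L]$.

\begin{theorem}\label{nilpotent}
Every non-abelian nilpotent Lie algebra $L$ has a local derivation which is not a derivation, and a bijective local automorphism which is not an automorphism.
\end{theorem}

The new point is the following existence statement. The passage from it to a local derivation follows the idea of \cite[Section 4]{AK} and \cite{KJ}.

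\begin{lemma}\label{central}
There is a derivation $D$ of $L$ such that $0\neq D(L')\subseteq Z(L)\cap L'$ and $1+D$ agrees on $L'$ with an automorphism of $L$.
\end{lemma}

\begin{proof}
Let $C$ be the centralizer of $L'$. It is an ideal of $L$.

\emph{Case 1: $C=L$.} Write $L=V\oplus L'$, and let $D$ act as $1$ on $V$ and as $2$ on $L'$. This is a derivation. The required automorphism acts as $\sqrt3$ on $V$ and as $3$ on $L'$.

\emph{Case 2: $C\ne L$.} The nilpotent algebra $L/C$ has nonzero center. So there is $a\notin C$ with $[a,L]\subseteq C$. Then $\ad a$ is a derivation with values in $C\cap L'$ which is nonzero on $L'$.

If $D$ is any derivation with values in $C\cap L'$ and $y\in L$, then $(\ad y)D$ is again such a derivation. Indeed,
$$
[y,D[u,v]]=[[y,Du],v]+[Du,[y,v]]+[[y,u],Dv]+[u,[y,Dv]],
$$
and the two middle terms vanish because $Du,Dv\in C$. Thus every product
$$
D=(\ad y_k)\cdots(\ad y_1)(\ad a),\qquad k\geq0,
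$$
is a derivation with values in $C\cap L'$. By nilpotency, among the products which are nonzero on $L'$ there is one with $k$ maximal. For this product $[L,D(L')]=0$, that is, $D(L')\subseteq Z(L)$.

Finally, $D$ is nilpotent and its image lies in the abelian subalgebra $C\cap L'$. Hence $1+D$ is an automorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilpotent}]
Take $D$ from Lemma \ref{central} and a linear projection $\pi$ of $L$ onto $L'$. Put $\Delta=D\pi$ and $T=1+\Delta$. The map $T$ is bijective, since it is the identity on $\ker\pi$ and agrees on $L'$ with an automorphism. We check both local conditions at a given $x\in L$.

If $x\in L'$, then $\Delta x=Dx$ and $Tx=(1+D)x$, so Lemma \ref{central} applies.

If $x\notin L'$, choose a linear functional $\omega$ with $\omega(L')=0$ and $\omega(x)=1$. Put $D_x(u)=\omega(u)\Delta x$. This map kills $L'$ and takes values in $Z(L)\cap L'$. So $D_x$ is a derivation and $1+D_x$ is an automorphism. They send $x$ to $\Delta x$ and $Tx$, respectively.

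Since $\Delta$ has central image, $[\Delta u,v]+[u,\Delta v]=0$ and $[Tu,Tv]=[u,v]$ for all $u,v$. But $\Delta(L')\neq0$. Therefore $\Delta$ is not a derivation and $T$ is not an automorphism.
\end{proof}

\begin{remark}
On an abelian Lie algebra every linear map is a derivation. So all local derivations on a nilpotent Lie algebra are derivations exactly when it is abelian. For nilpotency class at least three, the proof of Theorem \ref{nilpotent} is valid over an arbitrary field.
\end{remark}

\end{document}
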